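\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\def\O{\mathscr O}
\def\C{\mathscr C}
\def\E{\mathscr E}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\HGC{\mathrm{HGC}}
\def\GC{\mathrm{GC}}
\def\so{\mathfrak{so}}
\def\sll{\mathfrak{sl}}

\begin{document}
\title[Long differentials and non-formality]{Hairy graph homology: long
differentials and non-formality}
\author{Claude}
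\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $m$ even and $n$ odd the spectral sequence obtained by
twisting the hairy graph complex $\HGC_{m,n}$ by the tripod series has
nonzero differentials on arbitrarily late pages. This disproves the
conjecture of Turchin and Willwacher that hairy graph homology in odd
codimension splits into two cohomology groups of the moduli space of
graphs with local coefficients. It also follows that the dg Lie algebra
$\HGC_{m,n}$ is not formal. The classes supporting the long
differentials are Chern--Simons forms of a simple factor of the
universal homotopy Lie algebra with an invariant inner product.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the interest in hairy graphs comes from two spaces: the space of
long embeddings $\R^m\to\R^n$ modulo immersions, and its $(m+1)$-fold
delooping, the derived mapping space $\Map^h(E_m,E_n)$ of little discs
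operads. For $n-m\ge3$ the rational homotopy groups of both are computed
by the \emph{hairy graph complex} $\HGC_{m,n}$, see G.~Arone and
V.~Turchin \cite{AT} and B.~Fresse, V.~Turchin and T.~Willwacher
\cite{FTW}. This complex splits into finite-dimensional pieces
$\HGC^{g,h}_{m,n}$ with $g$ loops and $h$ hairs. Turchin and Willwacher
\cite{TW2} related these pieces to the compactly supported cohomology
$H(\GC^g;-)$ of the moduli space of metric graphs with coefficients in
representations of $\Out(F_g)$. If we suppress degree shifts and, for odd
$n$, a twist by the determinant, their answer for $g\ge2$ and $h\ge3$ reads
\begin{align*}
H(\HGC^{g,h}_{m,n})&\cong H(\GC^g;S^hH_1)\oplus H(\GC^g;S^{h-1}H_1),
&& n-m\text{ even},\\
H(\HGC^{g,h}_{m,n})&\overset{?}{\cong} H(\GC^g;B^h_g)\oplus H(\GC^g;B^{h-2}_g),
&& n-m\text{ odd},
\end{align*}
where $H_1$ is the standard representation and $B_g^h$ comes from the
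Hochschild--Pirashvili homology of a wedge of circles. The first line is
a theorem. In the second line the right-hand side is the first page of a
spectral sequence with two columns, and the isomorphism is the
conjecture stated after Theorem~2 of \cite{TW2}.

Each coefficient system appears for two values of $h$, and the two
copies are matched by the Lie bracket with a small graph: the line in
even codimension and the tripod in odd codimension. This bracket is the
first differential of another spectral sequence, constructed in
\cite{TW1}, which is one of the two ingredients of the ``waterfall'' of
A.~Khoroshkin, T.~Willwacher and M.~\v Zivkovi\'c \cite{KWZ}. In even
codimension that spectral sequence has no further differentials, and the
conjecture predicts the same in odd codimension.

We show that for $m$ even and $n$ odd it has differentials of unbounded
length, Theorem~\ref{main}. As a result, the conjecture fails for graphs
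with five hairs in every sufficiently large loop order,
Corollary~\ref{conj}, and $\HGC_{m,n}$ is not formal,
Corollary~\ref{formal}. Following M.~Kontsevich \cite{Kon}, we regard
graphs as functions on the space of homotopy Lie algebras with an
invariant inner product. Using P.~Vogel's algebra \cite{Vo}, we construct
a space \'etale over it whose points may be thought of as such algebras
with a chosen simple factor. The Chern--Simons forms of that factor are
closed to a high order, and their traces give the required classes.

One relation between trivalent diagrams is deduced from J.~Kneissler's
computer calculation \cite{Kn} of Vassiliev invariants up to degree
twelve. We have no substitute for this relation when $n$ is even, and we
do not treat that case.

\begin{notation}
The ground field is $\Q$, all complexes are graded homologically, and
commutators are graded commutators.

We denote by $\C$ the ind-completion of Deligne's category of
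representations of the orthogonal group of dimension $1/2$, and by $V$
its self-dual generating object. Morphisms between tensor powers of $V$
are linear combinations of Brauer diagrams. Since $1/2$ is not an
integer, $\C$ is semisimple \cite[\S9]{De}. Thus every object of $\C$ is
projective, and the tensor product and the functor of invariants
$X\mapsto X^{O}=\operatorname{Hom}(\mathbf 1,X)$ are exact. We compute in
$\C$ with elements; such a computation abbreviates an identity between
morphisms.
\end{notation}

\section{Separable algebras}

This section is devoted to lifting a separable algebra over $H_0(\O)$ to
a dg algebra over $\O$. Results of this kind are well known for \'etale
algebras over ring spectra \cite[\S7.5]{Lu} and for separable algebras
in homotopy categories \cite{Ra}. We give a proof of the version we need.

\begin{defi}
Let $A$ be a commutative algebra in $\C$. A commutative $A$-algebra $Z$
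is \emph{separable} if there is an invariant element $\varepsilon\in
Z\otimes_AZ$ whose image under multiplication is $1$ and such that
$(z\otimes1)\varepsilon=(1\otimes z)\varepsilon$ for all $z\in Z$.
\end{defi}

\begin{prop}\label{lift}
Let $\O$ be a non-negatively graded commutative dg algebra in $\C$, and
let $Z$ be a flat separable algebra over $A=H_0(\O)$. Then there is a
non-negatively graded commutative dg $\O$-algebra $\O'$ with
$H_0(\O')=Z$ for which the natural map $H_\bullet(\O)\otimes_AZ\to
H_\bullet(\O')$ is an isomorphism.
\end{prop}

\begin{proof}
Choose a resolution $P=A\otimes\Sym(X)\to Z$ by a dg $A$-algebra with
generators $X=\bigoplus_{i\ge0}X_i$, and let $P^{(k)}$ be the subalgebra
generated by $X_{\le k}$. The linearization $L=Z\otimes X_\bullet$ of $P$
is the cotangent complex $L_{Z/A}$. It is acyclic for the usual reason.
Indeed, flat base change and transitivity identify it with a shift of
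$L_{Z/Z\otimes_AZ}$, and the latter vanishes because $Z$ is the
localization of $Z\otimes_AZ$ at the idempotent $\varepsilon$. Being a
bounded below complex of projective modules, $L$ is contractible.

For $k\ge1$ the complex $P/P^{(k)}$ begins with $P_0\otimes X_{k+1}$ in
degree $k+1$ and $(P_0\otimes X_{k+2})\oplus(P_1\otimes X_{k+1})$ in
degree $k+2$. Hence
\[
H_k(P^{(k)})\cong H_{k+1}(P/P^{(k)})\cong
\operatorname{coker}(L_{k+2}\to L_{k+1}),
\]
and the map
\begin{equation}\label{split}
H_k(P^{(k)})\longrightarrow L_k=Z\otimes X_k
\end{equation}
taking a cycle to its linear part is a split injection of $Z$-modules.

We lift the differential of $P$ to $\O\otimes\Sym(X)$ by induction. On
$X_1$ any lift will do. Suppose that a differential on
$\O^{(k)}=\O\otimes\Sym(X_{\le k})$ has been chosen, $k\ge1$, and let
$K$ be the kernel of $\O^{(k)}\to P^{(k)}$. The Postnikov filtration of
$\ker(\O\to A)$ gives a spectral sequence
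\[
H_p\bigl(H_q(\O)\otimes_AP^{(k)}\bigr)\Longrightarrow H_{p+q}(K),
\qquad q\ge1 .
\]
Since $Z$ is flat, the terms with $0<p<k$ vanish. So $H_{k-1}(K)$ is
zero for $k=1$ and equals $H_{k-1}(\O)\otimes_AZ$ for $k\ge2$,
independently of the lift chosen on $X_k$.

By \eqref{split}, the $Z$-linear connecting map $\partial\colon
H_k(P^{(k)})\to H_{k-1}(K)$ extends to $Z\otimes X_k$. Represent an
extension by a map $\varphi$ from $X_k$ to the cycles of $K$ of degree
$k-1$, and subtract $\varphi$ from the differential on $X_k$. These
cycles lie in $\O^{(k-1)}$, so the result is again a differential, and
its connecting map is zero. Now all $k$-cycles of $P^{(k)}$ lift to
cycles, which allows us to define the differential on $X_{k+1}$.

The differential of each generator is modified at most once, so we
obtain a dg algebra $\O'$ lifting $P$. The spectral sequence of the
Postnikov filtration of $\O$ is then concentrated in the column $p=0$,
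which proves the last assertion.
\end{proof}

\section{Chern--Simons forms}

The compression of a flat connection to a subbundle has curvature
quadratic in the off-diagonal part of the connection. In this section we
draw a consequence for the Chern--Simons forms \cite{CS} of the
compression, allowing the subbundle to be defined only up to homotopy.

Let $(\E,D)$ be a unital dg algebra over $\Q$ with a multiplicative
filtration $\E=F^0\supset F^1\supset\cdots$ by subcomplexes. Let
$\Tr\colon\E\to M$ be a map of filtered complexes vanishing on
commutators, and let $\E'\subset\E$ be a non-negatively graded unital dg
subalgebra.

\begin{prop}\label{cs}
Let $\Theta\in F^1\E$ have degree $-1$ and satisfy $D\Theta+\Theta^2=0$.
Let $e_0\in\E'_0$ represent an idempotent of $H_0(\E')$, and suppose that
$[\Theta,e_0]$ is a boundary in $F^1\E/F^2\E$. Then for every $k\ge1$ the
class of $\Tr\bigl((e_0\Theta e_0)^{2k-1}\bigr)$ in
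$H(F^{2k-1}M/F^{2k}M)$ lifts to $H(F^{2k-1}M/F^{4k}M)$.
\end{prop}

\begin{proof}
We first reduce to a strict idempotent. Let $I$ be a free dg resolution
of the algebra $\Q\times\Q=\Q[e]/(e^2-e)$ with a single generator $e$ in
degree zero. The map $\Q\times\Q\to H_0(\E')$ lifts to a map $I\to\E'$,
because the obstructions lie in the Hochschild cohomology groups
$HH^{i+2}(\Q\times\Q,H_i(\E'))=0$. Changing $e_0$ by a boundary in $\E'$
affects neither the hypothesis nor the conclusion, so we may assume that
$e$ goes to $e_0$.

Let $U(I)$ be obtained from $I$ by freely adjoining generators $\Theta$,
$u$, $\eta$ of degrees $-1$, $0$, $-1$ and weights $1$, $1$, $2$, with
\[
D\Theta=-\Theta^2,\qquad Du=[\Theta,e]+\eta,\qquad D\eta=[\Theta^2,e].
\]
Filter it by weight. The hypothesis provides a filtered map $U(I)\to\E$,
so it suffices to prove the statement in the commutator quotient
$U(I)_\natural$. In positive weight this quotient is spanned by cyclic
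words in $\Theta,u,\eta$ separated by elements of $I$. Filtering further
by the number of letters $\Theta$ leaves only the differential of $I$.
Hence $U(I)_\natural\to U(\Q\times\Q)_\natural$ is a quasi-isomorphism on
each graded piece of positive weight. We may therefore work in
$U(\Q\times\Q)/F^{4k}$, where $e^2=e$.

Put $\gamma=1+[u,e]$ and $\Theta'=\gamma\Theta\gamma^{-1}-(D\gamma)\gamma^{-1}$.
Then $D\Theta'+\Theta'^2=0$. Modulo $F^2$ we have
\[
D\gamma\equiv[[\Theta,e],e]=e\Theta(1-e)+(1-e)\Theta e,
\]
so that $\Theta'\equiv e\Theta e+(1-e)\Theta(1-e)$. The curvature of
$\theta=e\Theta'e$ is thus
\[
\kappa=D\theta+\theta^2=-\,e\Theta'(1-e)\cdot(1-e)\Theta'e\ \in F^4 .
\]
The Chern--Simons form
\[
k\int_0^1\theta\,\bigl(s\kappa+(s^2-s)\theta^2\bigr)^{k-1}ds
\]
has differential $\kappa^k\in F^{4k}$ modulo commutators. Modulo $F^{2k}$
the form equals $(e\Theta e)^{2k-1}$ times the nonzero number
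$k\int_0^1(s^2-s)^{k-1}ds$.
\end{proof}

\section{Jacobi diagrams}

Our aim here is to find a connected diagram with four legs which is
invariant in each pair of legs separately, as two disjoint edges are.

Let $J(u)$ be the space spanned by connected uni-trivalent diagrams with
$u$ numbered legs and at least one trivalent vertex, modulo the AS and
IHX relations \cite{BN}. The \emph{degree} of a diagram is half the total
number of its vertices. We write an element of $J(u)$ as the invariant
multilinear form $\Phi(x_1,\dots,x_u)$ which it defines on a Lie algebra
with an invariant inner product. A sum over an orthonormal basis
$\xi_\alpha$ then stands for an edge. Set
\begin{align*}
(\Omega_{ij}\Phi)(x_1,\dots,x_u)&=\sum_\alpha
\Phi(\dots,[\xi_\alpha,x_i],\dots,[\xi_\alpha,x_j],\dots),\\
(\mu_{12}\Phi)(z,x_3,\dots,x_u)&=\sum_\alpha
\Phi(\xi_\alpha,[\xi_\alpha,z],x_3,\dots,x_u),
\end{align*}
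and define $\mu_{ij}$ similarly. We write $\Omega$ for the operator
$\Omega_{12}$ on two strands and $\tau$ for their transposition. We will
use the following two results.

\begin{theorem}[Vogel \cite{Vo}]\label{vogel}
The ring $\Q[t]\oplus\omega\,\Q[t,\sigma,\omega]$, where $t,\sigma,\omega$
have degrees $1,2,3$, acts on the spaces $J(u)$ by insertion of
three-legged diagrams at a vertex, and the result does not depend on the
vertex. The Casimir operator on any leg acts as $2t$. On $\sll_N$ and
$\so_N$, with suitably normalized inner products, the action is given by
\[
t=\alpha+\beta+\gamma,\qquad
\sigma=\alpha\beta+\beta\gamma+\gamma\alpha+2t^2,\qquad
\omega=\alpha\beta\gamma+t\sigma,
\]
where $(\alpha,\beta,\gamma)$ is $(-2,2,N)$ and $(-2,4,N-4)$,
respectively. On the symmetric square of these Lie algebras $\Omega$ is
diagonalizable, with eigenvalue $-2t$ on the invariant line and
eigenvalues $-\alpha,-\beta,-\gamma$ on its complement.
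\end{theorem}

\begin{theorem}[Kneissler \cite{Kn}]\label{kneissler}
An $S_u$-invariant element of $J(u)$ of degree at most $12$ which
vanishes on $\sll_N$ and $\so_N$ for all large $N$ is zero.
\end{theorem}

Kneissler states this as the injectivity of Bar-Natan's thickening map
in degrees up to $12$. That map carries the same information as the
values on $\mathfrak{gl}_N$ and $\so_N$ for large $N$ \cite{BN}, and on
$J(u)$ the centre of $\mathfrak{gl}_N$ does not contribute.

Invariance of the forms in $J(u)$ gives
\begin{equation}\label{inv}
\sum_{j\ne i}\Omega_{ij}=-2t\qquad\text{for each }i .
\end{equation}
The map $\mu_{12}$ kills forms symmetric in the first two arguments. For
$\Phi$ antisymmetric in them, the Jacobi identity reads
\begin{equation}\label{jac}
(\Omega_{12}\Phi)(x,y,\dots)=-\tfrac12(\mu_{12}\Phi)([x,y],\dots).
\end{equation}
Consider the polynomials
\[
q(z)=z^3+tz^2+(\sigma-2t^2)z+\omega-t\sigma,\qquad
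p(z)=t\,\omega\,z\,\bigl(z+\tfrac43t\bigr)\,q(z).
\]
The first specializes to $(z+\alpha)(z+\beta)(z+\gamma)$ and satisfies
$q(t)=\omega$. The coefficients of $\omega q$ and $p$ lie in the ring of
Theorem~\ref{vogel}.

\begin{prop}\label{poly}
The identity $(\Omega+2t)\,p(\Omega)(1+\tau)=0$ holds in $J(4)$.
\end{prop}

\begin{proof}
Let $U_2=\omega(\Omega+2t)q(\Omega)\Omega(1+\tau)\in J(4)$, with inputs
$1,2$ and outputs $3,4$. It has degree $10$ and vanishes on $\sll_N$ and
$\so_N$. It is symmetric within the pairs $12$ and $34$ and under their
exchange. For $j=3,4$ let $U_j$ be its translate in which $1$ is paired
with $j$. Put $U'_j=\Omega_{1j}U_j$ for $j=2,3,4$. By Theorem~\ref{kneissler},
\[
U_2+U_3+U_4=0,\qquad U_2'+U_3'+U_4'=0,
\]
as these sums are $S_4$-invariant of degrees $10$ and $11$.

The form $\Phi=U_3-U_4$ is antisymmetric within the pairs $12$ and $34$
and symmetric under their exchange. So $\mu_{34}\mu_{12}\Phi$ is a
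symmetric element of $J(2)$ of degree $10$, and it also vanishes. On
$J(3)$ all the operators $\Omega_{ij}$ equal $-t$ by \eqref{inv}.
Applying \eqref{jac} to the legs $3,4$ of $\mu_{12}\Phi$, we get
$t\mu_{12}\Phi=0$. Another application gives $t\Omega_{12}\Phi=0$, that
is,
\[
t\Omega_{12}U_3=t\Omega_{12}U_4=-\tfrac t2U_2'.
\]
Permuting the legs, we obtain $t\Omega_{1j}U_2=-\frac t2U'_j$ for $j=3,4$.
Now \eqref{inv} yields
\[
-2t^2U_2=t\bigl(U_2'-\tfrac12U_3'-\tfrac12U_4'\bigr)=\tfrac32\,tU_2' .
\]
Thus $t(\Omega+\frac43t)U_2=0$, which is the desired identity.
\end{proof}

\begin{rem}
A relation of degree $11$ among symmetric diagrams with four legs was
already observed in \cite{Kn}. For an individual Lie algebra the identity
above follows from Vogel's cubic equation for $\Omega$.
\end{rem}

\begin{prop}\label{R}
The element $R=t^4\omega^2p(\Omega)(1+\tau)\in J(4)$ satisfies
\[
R([y,a],b,c,d)+R(a,[y,b],c,d)=0\quad\text{in }J(5).
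\]
On $\so_N$ with $N$ large it is a nonzero multiple of
$\langle a,b\rangle\langle c,d\rangle$.
\end{prop}

\begin{proof}
The second statement follows from Theorem~\ref{vogel}, since $t$,
$\omega$ and $q(-2t)$ are nonzero for large $N$. For the first, put
$R_0=p(\Omega)(1+\tau)$ and
\[
\Psi(y,a,b,c,d)=R_0([y,a],b,c,d)+R_0(a,[y,b],c,d).
\]
This form is symmetric within the pairs $ab$ and $cd$ and, by
invariance, antisymmetric under their exchange. The universal
$S_5$-module with such a generator is $[4,1]\oplus[3,2]\oplus[3,1,1]$. In
addition $\Psi(x,x,x,z,z)=0$. It follows that $\Psi(y,x,x,z,z)$ vanishes
whenever $x,y,z$ are linearly dependent, so this extra relation kills
the two summands with two rows.

Let $\nu$ be the form on $\Q^3$ obtained by polarizing
$\langle x,z\rangle\det(y,x,z)$ in $x$ and $z$:
\[
\nu=\langle a,c\rangle\det(y,b,d)+\langle a,d\rangle\det(y,b,c)
+\langle b,c\rangle\det(y,a,d)+\langle b,d\rangle\det(y,a,c).
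\]
It satisfies the same relations. Hence it generates a module
$M\cong[3,1,1]$, and there is an equivariant map $f\colon M\to J(5)$ with
$f(\nu)=\Psi$.

The part $M^-$ of $M$ antisymmetric in the first two arguments is
$[3]\oplus[2,1]$ as a module over the permutations of the last three.
The antisymmetrization of $\nu$ has nonzero components in both summands.
Indeed, if $\xi_1,\xi_2,\xi_3$ is the standard basis, the form
$\nu(\xi_1,\xi_2,b,c,d)-\nu(\xi_2,\xi_1,b,c,d)$ takes the value $4$ at
$(\xi_3,\xi_3,\xi_3)$, and the distinct values $-2$ and $3$ at
$(\xi_3,\xi_1,\xi_1)$ and $(\xi_1,\xi_3,\xi_1)$. So this
antisymmetrization generates $M^-$. By Proposition~\ref{poly},
\[
\mu_{12}\Psi=(2t+\Omega)R_0=0 .
\]
Therefore $\mu_{12}$, and then every $\mu_{ij}$, vanishes on $f(M)$.

The module $M$ contains a nonzero vector symmetric in the first two
arguments and antisymmetric in the last three. Let $\Psi'$ be its image
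under $f$. By \eqref{jac}, the operators $\Omega_{34}$, $\Omega_{35}$,
$\Omega_{45}$ kill $\Psi'$. Subtracting the sum of the equations
\eqref{inv} for $i=3,4,5$ from their sum for $i=1,2$, we find that
$\Omega_{12}\Psi'=t\Psi'$. Proposition~\ref{poly}, applied to the first
two legs, now gives
\[
0=3t\,p(t)\Psi'=7t^4\omega^2\Psi'.
\]
Since $M$ is irreducible, $t^4\omega^2\Psi=0$.
\end{proof}

\section{Hairy graphs and the tripod spectral sequence}

From now on $m$ is even and $n$ is odd.

\subsection{Hairy graph complexes}
We recall the description of graph complexes by invariant theory
\cite{Kon}. Let $W=\bigoplus_hW^h$ be the exterior algebra on a copy of
$V$ placed in degree $-1$, viewed as the algebra of functions of an odd
vector $v$. The inner product makes it a Poisson algebra. Let $\O$ be the
free graded commutative algebra in $\C$ on the coefficients of a series
\[
S=S_3+S_4+\cdots,
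\]
where $S_j$ is homogeneous of order $j$ in $v$ and its coefficients form
a copy of $\Lambda^jV$ in degree $j-3$. The formula
$\delta S=-\frac12\{S,S\}$ defines a differential on $\O$. If $Q$ is the
Hamiltonian vector field of $S$, then
\[
D=\delta+Q
\]
is a differential on $\prod_h\O\otimes W^h$.

The space $(\O\otimes W^h)^O$ is spanned by graphs with $h$ antisymmetric
hairs and vertices of valence at least three, oriented as in the odd
graph complex. The differential $\delta$ splits vertices, and $Q$
replaces a hair by a new vertex carrying at least two hairs. Both
preserve the numbers of loops and of components. The connected graphs
with $h\ge1$, taken with the differential $\delta$, form the complex
$\HGC=\HGC_{m,n}$, up to a regrading. The degree of a graph in $\O$ is
its \emph{excess}, the sum over its vertices of the valence minus three.
Its total degree is the excess minus $h$. The Lie bracket on $\HGC$
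attaches a hair of either graph to a vertex of the other.

The \emph{tripod series}
\[
T=S(v/2)-S(-v/2)=\sum_{j\ge1}4^{-j}S_{2j+1}
\]
is a Maurer--Cartan element \cite{TW1}; other normalizations in the
literature differ by rescaling the hairs. The filtration of
$(\HGC,\delta+[T,-])$ by the number of hairs gives the \emph{tripod
spectral sequence}, which starts from $H(\HGC,\delta)$. We write $d_r$
for its differential that raises the number of hairs by $2r$. It raises
the excess by $2r-1$, and $d_1$ is a nonzero multiple of the bracket with
the tripod $S_3$.

\begin{theorem}[Turchin--Willwacher \cite{TW1}, see also \cite{KWZ}]\label{limit}
In loop order $g\ge2$ the complex $(\HGC,\delta+[T,-])$, completed with
respect to the number of hairs, is quasi-isomorphic to the odd graph
complex without hairs, by a map whose leading term attaches one hair to a
vertex. In particular, its homology vanishes in negative total degrees.
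\end{theorem}

It will be easier to work with $D$ than with the twisted differential.

\begin{prop}\label{gauge}
There is an isomorphism of filtered complexes
$(\HGC,\delta+[T,-])\to(\HGC,D)$ which preserves the loop order and is
the identity on the associated graded complex.
\end{prop}

\begin{proof}
Let $S'(x)$ be the part of order at least three in $x$ of $S(v/2+x)$, and
let $Q'$ be its Hamiltonian vector field. The isomorphism is the
substitution $\Gamma(S,v)\mapsto\Gamma(S',v)$, which adds hairs to the
vertices of a graph in all possible ways. We only have to compute $D$ in
the variables $S'$ and $v$.

Take a second odd vector $y$ and extend $D$ by $Dy=Q(y)$. In the
coordinate $x=y-v/2$ this becomes $Dx=c+Lx+Q'(x)$, where $c$ does not
depend on $x$ and $L$ is a skew-symmetric matrix. The loci $y=v$ and
$y=0$, that is, $x=\pm v/2$, are preserved by $D$. Hence
\[
c=-\tfrac12\bigl(Q'(v/2)+Q'(-v/2)\bigr),\qquad
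Dv=Lv+Q'(v/2)-Q'(-v/2).
\]
The terms of order at least two in the equation $D^2x=0$ give the action
of $D$ on the coefficients of $Q'$:
\[
DQ'=-\tfrac12[Q',Q']-[Lx,Q']-[c,Q']_{\ge2}.
\]
The first summand is $\delta$. The terms of $Dv$ and $DQ'$ containing $L$
make up an infinitesimal orthogonal transformation, and so cancel on a
graph. The vector $-c$ is the Hamiltonian vector of $T(S',v)$ with
respect to $v$, so the last summand attaches a hair of $T$ to a vertex of
the graph. The remaining part of $Dv$ attaches a hair of the graph to the
vertex of $T$. These are the two terms of $[T,-]$.
\end{proof}

\subsection{The centroid}
Put $A=H_0(\O)$. The coefficients of $S_3$ make $V\otimes A$ a Lie algebra
over $A$ with an invariant inner product, so every Jacobi diagram defines
a tensor on it. Let $E=\End(V)\otimes A$, and let $C\subset E$ be the
\emph{centroid}, the subalgebra of endomorphisms commuting with all the
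operators $\ad_y$.

For $z\in C$ we have $[zx,y]=z[x,y]=[x,zy]$. Thus applying $z$ or its
transpose to any one argument of $\langle[x,y],w\rangle$ always gives the
same result. Consequently, \emph{an element of $C$ can be moved from any
leg of a connected diagram to any other leg.} In particular, the elements
of $J(2)$ are central in $C$.

Regard the diagram $R$ of Proposition~\ref{R} as an element of
$E\otimes_AE$, with one pair of legs for each factor. Contraction with
the second factor defines a map $\Pi\colon E\to E$. By that proposition
its image lies in $C$, and by the observation just made
\begin{equation}\label{slide}
\Pi(zX)=z\,\Pi(X),\qquad (z\otimes1)R=(1\otimes z)R
\qquad(z\in C,\ X\in E).
\end{equation}
Let $\widetilde R=(\Pi\otimes\Pi)R\in C\otimes_AC$. Set $a=\Pi(1)$, and
let $b$ be the image of $\widetilde R$ under multiplication. Both $a$ and
$b$ are given by homogeneous elements of $J(2)$, and both act on $\so_N$,
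for large $N$, by nonzero scalars. Define
\[
Z=C[(ab)^{-1}].
\]

\begin{prop}\label{Z}
The algebra $Z$ is commutative, flat and separable over $A$. As a module,
it is the colimit of
\begin{equation}\label{tel}
E\xrightarrow{\ b\Pi\ }E\xrightarrow{\ b\Pi\ }E\longrightarrow\cdots,
\end{equation}
the $j$th term, $j\ge0$, being mapped to $Z$ by
$X\mapsto(ab)^{-j}a^{-1}\Pi(X)$. There is an invariant idempotent
$e\in\End(V)\otimes Z$ which commutes with all $\ad_y$ and satisfies
$\Tr(eX)=b^{-1}a^2\Pi(X)$ for $X\in E$.
\end{prop}

\begin{proof}
For $z,z'\in C$ we have $zz'[x,y]=[zx,z'y]=z'z[x,y]$. The values of $a$
are sums of brackets, so $(zz'-z'z)a=0$ and $Z$ is commutative. The map
$b\Pi$ takes $E$ into $C$ and acts on $C$ as multiplication by $ab$.
This identifies $Z$ with the colimit of the free modules \eqref{tel}, and
flatness follows.

By \eqref{slide} we have $(z\otimes1)\widetilde R=(1\otimes z)\widetilde R$
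for $z\in C$. So the element $(1\otimes b^{-1})\widetilde R\in C\otimes_AZ$
is idempotent, and its image in $Z\otimes_AZ$ shows that $Z$ is
separable. Let $e$ be its image in $E\otimes_AZ$. It commutes with
$\ad_y$ because its first factor lies in $C$. Finally, contracting that
factor with $X$ gives $b^{-1}\Pi^3(X)=b^{-1}a^2\Pi(X)$.
\end{proof}

\subsection{Long differentials}

\begin{theorem}\label{main}
Let $m$ be even, $n$ odd, and $k\ge2$ even. For every sufficiently large
$g$ there is a nonzero class in $H(\HGC_{m,n}^{g,2k-1})$, represented by
trivalent graphs, which is annihilated by $d_1,\dots,d_k$ and supports a
nonzero differential $d_r$ with $r>k$. In particular, the tripod spectral
sequence does not degenerate at any finite page.
\end{theorem}

\begin{proof}
Put $h=2k-1$. For a dg $\O$-module $M$ let
\[
G(M)=\bigl(M\otimes W^{\ge h}/W^{\ge4k}\bigr)^O,
\]
with differential the sum of that of $M$ and $Q$. A cycle of degree $-h$
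in $G(M)$ has a \emph{leading class} in $(H_0(M)\otimes W^h)^O$. The
functor $G$ preserves quasi-isomorphisms and filtered colimits.

Let $\O'$ be the dg algebra that Proposition~\ref{lift} associates with
$Z$. We apply Proposition~\ref{cs} to
\[
\E=\bigl(\End(V)\otimes\O'\otimes W/W^{\ge4k}\bigr)^O,\qquad
\E'=(\End(V)\otimes\O')^O,
\]
filtered by the order in $v$, and to the trace on $\End(V)$. Let $\Theta$
be minus the Jacobian matrix $(\partial_jQ^i)$. The identity
$[D,[D,\partial_j]]=0$ says that $D\Theta+\Theta^2=0$, and modulo $F^2$
we have $\Theta\equiv\pm\ad_v$. Let $e_0\in\E'_0$ represent the idempotent
$e$ of Proposition~\ref{Z}. Since $e$ commutes with $\ad_v$, the element
$[\Theta,e_0]$ is a boundary in $F^1/F^2$. We obtain a cycle in $G(\O')$
with leading class
\begin{equation}\label{lead}
\Tr(e\,\ad_v^h)=b^{-1}a^2\,\Pi(\ad_v^h).
\end{equation}

Next we return from $\O'$ to graphs. A choice of diagrams representing
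$b\Pi$ lifts \eqref{tel} to a sequence of dg modules
$M_j=\End(V)\otimes\O$. These are free on generators of degree zero.
Hence the maps $E\to Z$ lift to maps $M_j\to\O'$, compatible up to
homotopy. The resulting map from the mapping telescope to $\O'$ is a
quasi-isomorphism, both sides having homology $H_\bullet(\O)\otimes_AZ$.
So our cycle comes, up to a boundary, from a cycle $y\in G(M_j)$ for some
$j$. The class \eqref{lead} is the image of $a^4\ad_v^h$ from the term of
\eqref{tel} with index $1$. After increasing $j$ we may therefore assume
that the leading class of $y$ is $(b\Pi)^{j-1}(a^4\ad_v^h)$.

Let $\mathsf c\in\End(V)\otimes\O_0$ be the Casimir operator, a diagram
with one loop. For each $i\ge0$ the map $M_j\to\O$ given by
$X\mapsto\Tr(\mathsf c^iX)$ is a map of dg modules. It takes $y$ to a
cycle in $G(\O)$ with leading class
\[
x_i=\Tr\bigl(\mathsf c^i(b\Pi)^{j-1}(a^4\ad_v^h)\bigr).
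\]
This is a combination of connected trivalent graphs with $h$ hairs and
$g_0+i$ loops, where $g_0$ does not depend on $i$. Keeping only the
connected graphs of this loop order and using Proposition~\ref{gauge}, we
see that $x_i$ extends to a cycle for $\delta+[T,-]$ modulo graphs with
at least $4k$ hairs. As $h+2k<4k$, the differentials $d_1,\dots,d_k$
vanish on $x_i$.

To see that $x_i\ne0$, evaluate it on $\so_N$ with $N$ large. There $a$,
$b$ and $\mathsf c$ are nonzero scalars, and $\Pi(X)$ is a nonzero
multiple of $\Tr(X)\cdot1$. So $x_i$ gives a nonzero multiple of
\[
\Tr_{\so_N}(\ad_v^{2k-1})=(N-2^{k-1})\tr(v^{2k-1}),
\]
where $\tr$ is the trace in the vector representation. This formula
follows from $\so_N=\Lambda^2\Q^N$, since $v\otimes1$ and $1\otimes v$
anticommute and positive even powers of $v$ are traceless. For even $k$
and large $N$ the form $\tr(v^{2k-1})$ is one of the primitive generators
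of $H^\bullet(\so_N)$, and it is not zero.

It remains to show that $x_i$ supports some differential. It is never the
target of one, because it has excess zero. Suppose that all $d_r$ vanish
on it. Each $\HGC^{g,h}$ is finite-dimensional, so a representative of
$x_i$ then extends to a cycle of total degree $-h$ in the completed
twisted complex. By Theorem~\ref{limit} this cycle is the boundary of an
element of degree $1-h$. All terms of that element have at least $h-1$
hairs, and $[T,-]$ adds at least two. Hence the representative of $x_i$ is
a boundary for $\delta$, a contradiction.
\end{proof}

We now recall the precise form of the conjecture. By
\cite[Theorem~2]{TW2}, for $g\ge2$ the complex $\HGC^{g,h}$ has a
filtration by \emph{defect}, $F_0\supset F_1\supset\cdots$, in which
$F_2$ is acyclic. Graphs in $F_1$ have positive excess. The bracket with
the tripod raises the defect by one and induces an isomorphism
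\begin{equation}\label{columns}
H(F_0^{g,h}/F_1^{g,h})\cong H(F_1^{g,h+2}).
\end{equation}
The conjecture asserts that the spectral sequence of this filtration
degenerates at its first page, that is, that the connecting map
$H(F_0/F_1)\to H(F_1)$ is always zero.

\begin{cor}\label{conj}
The Turchin--Willwacher conjecture is false. If $m$ is even, $n$ is odd,
$h\ge5$ and $h\equiv1\pmod4$, then the connecting map is nonzero in
$\HGC_{m,n}^{g,h}$ for all sufficiently large $g$.
\end{cor}

\begin{proof}
Write $h=2k+1$ and let $x$ be the class of Theorem~\ref{main}. Since $F_1$
contains no trivalent graphs, the image of $x$ in $H(F_0/F_1)$ is
nonzero. By \eqref{columns}, its bracket with the tripod is a nonzero
element of $H(F_1^{g,h})$. This element vanishes in $H(\HGC^{g,h})$
because $d_1x=0$, so it lies in the image of the connecting map.
\end{proof}

\begin{cor}\label{formal}
For $m$ even and $n$ odd the dg Lie algebra $\HGC_{m,n}$ is not formal.
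\end{cor}

\begin{proof}
The bracket is homogeneous for the weight $(g,h-1)$. We first check, by a
standard argument, that formality would imply formality respecting this
weight. Let $\ell=\ell_2+\ell_3+\cdots$ be a homogeneous minimal
$L_\infty$-model on $H=H(\HGC)$, viewed as a coderivation. The
coderivation $\zeta_1$ counting word length satisfies
$[\zeta_1,\ell_j]=(1-j)\ell_j$. An isomorphism of $(H,\ell)$ with
$(H,\ell_2)$ transports $\zeta_1$ to a coderivation
$\zeta=\zeta_1+\zeta_2+\cdots$ with $[\zeta,\ell]=-\ell$. If $j\ge3$ and
$\ell_i=0$ for $2<i<j$, the part of this equation of arity $j$ is
\[
(j-2)\ell_j=[\zeta_{j-1},\ell_2].
\]
It remains true if $\zeta_{j-1}$ is replaced by its component of weight
zero. Conjugation by the exponential of a multiple of that component
removes $\ell_j$. Continuing in this way, we obtain a homogeneous
$L_\infty$-quasi-isomorphism $\HGC\to(H,\ell_2)$.

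Changing $m$ and $n$ by even numbers only shifts degrees by even
multiples of the weights, so we may take $(m,n)=(2,3)$. The homology in
loop order zero is spanned by the tripod \cite{AT}, and so $T$ is carried
to a multiple of the tripod. Twisting, we get a filtered
quasi-isomorphism from $(\HGC,\delta+[T,-])$ to $(H,d_1)$. Thus $d_r=0$
for all $r\ge2$, contrary to Theorem~\ref{main}.
\end{proof}

\begin{rem}
For $m\ge2$ and $n-m\ge3$ the dg Lie algebra $\HGC_{m,n}$ is a rational
model of $\Map^h(E_m,E_n)$ \cite{FTW}. Corollary~\ref{formal} therefore
says that for $m$ even and $n$ odd this delooping of the space of long
embeddings modulo immersions is not coformal.
\end{rem}

\end{document}
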